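# A short proof of the Kupin–Vasyunin similarity criteria for dissipative integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupin and Vasyunin found necessary conditions and sufficient conditions for a dissipative Volterra perturbation of a multiplication operator to be similar to a normal operator. We prove all their similarity criteria without a functional model, differential equations, factorization of operator functions, or corona and interpolation theorems. A trace expansion computes the perturbation determinant. An energy identity then shows that the operator is normal in the equivalent norm $\big(\lim_{t\to+\infty}\|e^{itA}f\|^2+\sum_\lambda\|P_\lambda f\|^2\big)^{1/2}$, where $P_\lambda$ are the Riesz projections of the non-real eigenvalues.

## 1. Introduction

### 1.1. The theorem

All Hilbert spaces are separable, and $\|\cdot\|_1$, $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms. For $z$ in the upper half-plane $\mathbb C_+$ we write $y=\operatorname{Im}z$.

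Let $\mu$ be a finite positive measure on $[0,1]$, with continuous part $\mu_c$ and masses $\mu_x=\mu(\{x\})$. Let $\alpha(x)$ be a measurable family of self-adjoint, possibly unbounded, operators in $H$. The corresponding multiplication operator in $L^2(H,\mu)$ is also denoted by $\alpha$. Let $k$ be a positive definite kernel with $\operatorname{tr}k(x,x)\in L^1(\mu)$. As in [KV, §2.1], this means that
$$k(x,s)=c(x)c(s)^*,\qquad c(x):E\to H,\qquad \int\|c(x)\|_2^2\,d\mu(x)<\infty ,$$
for an auxiliary Hilbert space $E$. On the domain of $\alpha$ define
$$(Af)(x)=\alpha(x)f(x)+\tfrac i2\mu_xk(x,x)f(x)+i\int_{[0,x)}k(x,s)f(s)\,d\mu(s).\tag{1}$$
Then $2\operatorname{Im}A=cc^*$, where $c$ is the Hilbert–Schmidt operator $e\mapsto c(\cdot)e$. Define a finite measure on $\mathbb R$ by
$$\nu_c(F)=\int\operatorname{tr}\big[c(x)^*\mathbf 1_F(\alpha(x))c(x)\big]\,d\mu_c(x).$$

Some statements use a commutation hypothesis:

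**(C)** At every atom $x$ of $\mu$, the operator $k(x,x)$ commutes with the resolvent of $\alpha(x)$.

Under (C), at each atom the closure of the range of $k(x,x)$ has an orthonormal basis of joint eigenvectors $e_j(x)$. Let $\kappa_j(x)^2>0$ and $\alpha_j(x)$ be the corresponding eigenvalues of $k(x,x)$ and $\alpha(x)$. List the numbers $\alpha_j(x)+\frac i2\mu_x\kappa_j(x)^2$, with repetitions, as $(z_n)$, and put
$$\nu=\nu_c+\sum_n2\operatorname{Im}z_n\,\delta_{z_n}.$$

We use the following terms.

- A measure on $\overline{\mathbb C_+}$ is *Carleson* if it gives mass at most $Ch$ to every square $Q(a,h)=[a-h,a+h]\times[0,2h]$. For a measure on $\mathbb R$, this means that it has a bounded density. For $\nu$ it is exactly condition (2.12) of [KV], that is, their (2.10) and (2.11) together.
- Put $b_\lambda(z)=(z-\lambda)/(z-\bar\lambda)$. A sequence $(\lambda_n)$ is *sparse* if $\inf_{n\ne j}|b_{\lambda_n}(\lambda_j)|>0$. A set is sparse if it is so when listed without repetitions.
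- $A$ has *no root vectors* if $\ker(A-\lambda)^2=\ker(A-\lambda)$ for all $\lambda\in\mathbb C_+$.
- *Uniform trace boundedness* and *linear resolvent growth* are the conditions
$$\sup_{z\in\mathbb C_+}\tau(z)<\infty,\qquad \tau(z):=4y\operatorname{tr}\big[(A^*-z)^{-1}\operatorname{Im}A\,(A-\bar z)^{-1}\big],\tag{UTB}$$
$$\|(A-z)^{-1}\|\le \kappa/\operatorname{dist}(z,\sigma(A)),\qquad z\in\mathbb C_+\setminus\sigma(A),\tag{LRG}$$
where $\kappa\ge1$ is a constant. Similarity to a normal operator obviously implies (LRG).

**Theorem 1** (Kupin–Vasyunin [KV, Theorems 2.3–2.6 and Corollary 2.9]). *Let $A$ be given by (1).*

(a) *If $A$ satisfies (UTB) and is similar to a normal operator, then $\nu_c$ has a bounded density. If (C) also holds, then $\nu$ is Carleson.*

(b) *Suppose that (C) holds, $\nu$ is Carleson, the set $\sigma_p(A)\cap\mathbb C_+$ is sparse, and $A$ has no root vectors. Then $A$ is similar to a normal operator.*

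(c) *If $\mu$ is continuous and $\nu_c$ has a bounded density, then $A$ is similar to a self-adjoint operator.*

(d) *Suppose that (C) holds and $\operatorname{rank}\operatorname{Im}A=1$. Then $A$ is similar to a normal operator if and only if $\nu$ is Carleson and the sequence $(z_n)$ is sparse.*

(e) *If (C) holds and $\nu$ is Carleson, then (UTB) holds.*

### 1.2. Earlier work and what is new

The prototype, for Lebesgue measure and scalar $\alpha$, is due to Gohberg and Krein (see [KV, Theorem 0.2]). Malamud [M] treated similarity to a self-adjoint operator under more general assumptions. Benamara and Nikolski [BN] proved that linear resolvent growth implies similarity to a normal operator for contractions with finite defects whose spectrum does not fill the disc. Kupin [K1] replaced finiteness of the defects by (UTB).

The only proof of the whole of Theorem 1 that I know is that of [KV]. It computes the characteristic function by a change of variables and an operator-valued Cauchy problem. It then uses the Sz.-Nagy–Foiaş model and similarity criterion, Blaschke–Potapov factorization, a theorem on angles between invariant subspaces, the basis theorem for Carleson sequences, and results of [K1]. The later paper [K2] also separates the discrete and continuous parts inside the model, using an operator corona theorem.

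**The new contribution is a direct proof that uses none of these results.** The Cauchy problem is replaced by a comparison of traces (Proposition 4). The model theory is replaced by one contour integral and an explicit norm (§4.3). The same argument applies to every operator with a nonnegative trace class imaginary part (Theorem 3). For this class it reproves the test of [BN, K1], and it allows sparseness to be replaced by a condition that is also necessary (§5).

Several individual ideas are borrowed. The eigenvalue count in §4.2 and the comparison of trace and determinant in (8) are Kupin's [K1, K2]. Mean-square resolvent estimates for operators with real spectrum go back to van Casteren [vC], Naboko [N] and Malamud. Renorming a bounded group is due to Sz.-Nagy [SN]. Using Bessel inequalities for a system and its dual is classical; compare Shapiro and Shields [SS].

### 1.3. Standard tools

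We use Riesz projections, Stone's theorem, and the elementary properties of Fredholm determinants [GK, Ch. IV]. We also use the canonical factorization of bounded scalar analytic functions and three textbook facts about $H^2$ (see [D], [G]). Here $H^2$ consists of the analytic $E$-valued functions on $\mathbb C_+$ with
$$\|G\|_{H^2}^2=\sup_{y>0}\frac1{2\pi}\int\|G(a+iy)\|^2da<\infty .$$
The vector statements follow from the scalar ones coordinatewise.

- **Paley–Wiener.** The map $\varphi\mapsto\int_0^\infty e^{itz}\varphi(t)\,dt$ is unitary from $L^2(\mathbb R_+;E)$ onto $H^2$.
- **F. Riesz.** If $B$ is a scalar Blaschke product, $F$ is analytic and $BF\in H^2$, then $F\in H^2$ with the same norm.
- **Carleson embedding.** If $\sigma$ is a Carleson measure on $\mathbb C_+$, then $\int\|G\|^2d\sigma\le C\|G\|^2_{H^2}$, where $C$ depends only on the Carleson constant.

The last fact follows at once from the Hardy–Littlewood maximal theorem. Indeed, let $G^*$ be the nontangential maximal function of a scalar $G$. The set $\{|G|>t\}$ lies in the squares over the component intervals of $\{G^*>t\}$. Hence $\sigma\{|G|>t\}\le C|\{G^*>t\}|$, and one integrates against $2t\,dt$.

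## 2. The determinant and its measure

In this section and in §4, $A=A_0+\frac i2cc^*$ acts in a Hilbert space $\mathcal H$, where $A_0$ is any self-adjoint operator and $c:E\to\mathcal H$ is Hilbert–Schmidt. Note that $-A^*$ has the same form.

As a bounded perturbation of $A_0$, the operator $A$ gives a group $U_t=e^{itA}$. Differentiating $\|U_tf\|^2$ on the domain of $A$ and using density, we get the energy identity
$$\|U_sf\|^2-\|U_tf\|^2=\int_s^t\|c^*U_rf\|^2\,dr\qquad(s\le t,\ f\in\mathcal H).\tag{2}$$
The same identity holds for $U_t^*=e^{-itA^*}$. Thus $U_t$ is a contraction for $t\ge0$, and $\sigma(A)\subset\overline{\mathbb C_+}$. By Paley–Wiener,
$$G_f(z):=c^*(A^*-z)^{-1}f=i\int_0^\infty e^{itz}c^*U_t^*f\,dt\quad\text{satisfies}\quad\|G_f\|_{H^2}\le\|f\|.\tag{3}$$

For $z\in\mathbb C_+$ put
$$S=I+ic^*(A^*-z)^{-1}c,\qquad T=(A-z)(A-\bar z)^{-1},\qquad L=\sqrt{2y}\,(A^*-z)^{-1}c .$$
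Then
$$S^*S=I-L^*L,\qquad T^*T=I-LL^*,\qquad \tau(z)=\|L\|_2^2.\tag{4}$$
For the first identity, take $e\in E$ and $g=(A^*-z)^{-1}ce$. We have
$$\operatorname{Im}(c^*g,e)=\operatorname{Im}((A-\bar z)g,g)=\tfrac12\|c^*g\|^2+y\|g\|^2,$$
so $\|e+ic^*g\|^2=\|e\|^2-2y\|g\|^2$. The second identity restates $\|(A-\bar z)g\|^2-\|(A-z)g\|^2=2y\|c^*g\|^2$, which holds on the domain of $A$. The third is the definition of $\tau$.

Since $A-A^*=icc^*$, the perturbation determinant is
$$d(z)=d_A(z):=\det S=\det\big[(A-z)(A^*-z)^{-1}\big].$$
It is analytic in $\mathbb C_+$, and $|d|\le1$ by (4). Also $d(iy)\to1$ as $y\to\infty$, because $\|S-I\|_1\le\|c\|_2^2/y$. Its zero set is $\Lambda:=\sigma(A)\cap\mathbb C_+$, which is therefore discrete in $\mathbb C_+$.

Let $(\lambda_n)$ be the zeros of $d$, with multiplicities. The canonical factorization gives a unique positive measure $\omega$ on $\mathbb R$ such that
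$$\log|d(z)|^{-2}=\sum_n\log|b_{\lambda_n}(z)|^{-2}+\int_{\mathbb R}\frac{2y}{|z-t|^2}\,d\omega(t).\tag{5}$$
There is no term linear in $y$, since $d(iy)\to1$. Define
$$\nu_A=\omega+\sum_n2\operatorname{Im}\lambda_n\,\delta_{\lambda_n},\qquad \Phi(z)=\int\frac{2y}{|z-\bar\zeta|^2}\,d\nu_A(\zeta).$$
*The measure $\nu_A$ is Carleson if and only if $\Phi$ is bounded.* Indeed, $\nu_A(Q(a,h))\le5h\,\Phi(a+ih)$. Conversely, splitting the integral along the squares $Q(\operatorname{Re}z,2^jy)$, $j\ge0$, gives $\Phi(z)\le C\sum_j2^{-j}$.

For $z\in\mathbb C_+\setminus\Lambda$ put
$$F_f(z)=c^*(A-z)^{-1}f,\qquad m(z)=\|T^{-1}\|=\|I+2iy(A-z)^{-1}\|,\qquad\rho(z)=\inf_{\lambda\in\Lambda}|b_\lambda(z)|,$$
with $\rho=1$ if $\Lambda$ is empty.

**Lemma 2.** *Pointwise on $\mathbb C_+\setminus\Lambda$,*
$$m\le 1/|d|,\quad\text{with equality if }\operatorname{rank}c=1,\tag{6}$$
$$\|F_f\|\le\|G_f\|/|d|,\tag{7}$$
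$$\tau\le\log|d|^{-2}\le m^2\tau,\tag{8}$$
$$\Phi\le\log|d|^{-2}\le\rho^{-2}\Phi.\tag{9}$$

*Proof.* Let $u_1\ge u_2\ge\dots$ be the eigenvalues of $L^*L$. By (4),
$$|d|^2=\prod(1-u_j),\qquad\tau=\sum u_j,\qquad \|S^{-1}\|^{-2}=1-u_1=m^{-2}.$$
This gives (6). The resolvent identity gives $SF_f=G_f$, and (7) follows.

Now use $u\le\log\frac1{1-u}\le\frac u{1-u}$ for $0\le u<1$. With $u=u_j$ it gives (8). With $u=1-|b_{\lambda_n}(z)|^2=4y\operatorname{Im}\lambda_n/|z-\bar\lambda_n|^2$ in (5), it gives (9). ∎

By (6), each $\lambda\in\Lambda$ is a pole of the resolvent, of order at most its multiplicity as a zero of $d$. Hence $\Lambda=\sigma_p(A)\cap\mathbb C_+$. Let $P_\lambda$ be the Riesz projection at $\lambda$. Having no root vectors means that all these poles are simple, and then $AP_\lambda=\lambda P_\lambda$.

**Theorem 3.** *Let $A=A_0+\frac i2cc^*$ be as above.*

(i) *If (LRG) and (UTB) hold, then $\nu_A$ is Carleson. If $\nu_A$ is Carleson, then (UTB) holds.*

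(ii) *Suppose that $\nu_A$ is Carleson, $A$ has no root vectors, and either $\Lambda$ is sparse or $\sup_\lambda\|P_\lambda\|<\infty$. Then*
$$\|f\|_*^2=\lim_{t\to+\infty}\|U_tf\|^2+\sum_{\lambda\in\Lambda}\|P_\lambda f\|^2$$
*defines an equivalent Hilbert norm in which $A$ is normal. If $\Lambda$ is empty, $A$ is self-adjoint in this norm.*

(iii) *If $\operatorname{rank}c=1$, then $A$ is similar to a normal operator if and only if $\nu_A$ is Carleson and the sequence $(\lambda_n)$ is sparse.*

## 3. Theorem 3 implies Theorem 1

Write the operator (1) as $A=\alpha+iV$. The Hilbert–Schmidt operator $V$ has kernel $k(x,s)$ for $s<x$, $\frac12k(x,x)$ for $s=x$, and $0$ for $s>x$. Thus $V+V^*=cc^*$.

Keeping only the part of this kernel on the diagonal $s=x$ gives the nonnegative trace class operator
$$(V_0f)(x)=\tfrac12\mu_xk(x,x)f(x).$$
Section 2 applies to $D=\alpha+iV_0$ as well as to $A$.

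**Proposition 4.** *For $z\in\mathbb C_+$,*
$$d_A(z)=d_D(z)\exp\Big(i\int\frac{d\nu_c(t)}{t-z}\Big).$$
*Consequently $\nu_A=\nu_D+\nu_c$. Under (C), the zero sequence of $d_A$ is $(z_n)$, and $\nu_A=\nu$.*

*Proof.* By analyticity we may take $y$ large. Let $R=(\alpha-z)^{-1}$. For $W=V$ or $W=V_0$, put $X=-iWR$ and $Y=iW^*R$. These are Hilbert–Schmidt operators of operator norm at most $\frac12$, and $Y-X$ is of trace class. We have
$$d_{\alpha+iW}(z)=\det\big[(I-X)(I-Y)^{-1}\big]=\exp\sum_{n\ge1}\frac1n\operatorname{tr}(Y^n-X^n).\tag{10}$$
To check the second equality, put $M(r)=(I-rX)(I-rY)^{-1}$ for $0\le r\le1$. Jacobi's formula gives
$$(\log\det M)'=\operatorname{tr}(M^{-1}M')=\operatorname{tr}\big[Y(I-rY)^{-1}-X(I-rX)^{-1}\big].$$
Expand in powers of $r$ and integrate. The series converges in trace norm because $\|Y^n-X^n\|_1\le n2^{1-n}\|Y-X\|_1$.

For $n\ge2$, the trace of $X^n$ is the absolutely convergent kernel integral
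$$\operatorname{tr}X^n=\int\operatorname{tr}\big[X(x_1,x_2)X(x_2,x_3)\cdots X(x_n,x_1)\big]\,d\mu(x_1)\cdots d\mu(x_n),$$
where $X(x,s)=-iW(x,s)(\alpha(s)-z)^{-1}$. The integrand vanishes unless $x_1\ge x_2\ge\dots\ge x_n\ge x_1$, that is, unless all the $x_j$ coincide. So $\operatorname{tr}X^n$ is the same for $V$ and $V_0$. The same holds for $\operatorname{tr}Y^n$, with the inequalities reversed.

Thus only the terms with $n=1$ in (10) differ. Their difference is
$$i\operatorname{tr}\big[(cc^*-2V_0)R\big]=i\int\operatorname{tr}\big[c(x)^*(\alpha(x)-z)^{-1}c(x)\big]\,d\mu_c(x)=i\int\frac{d\nu_c(t)}{t-z}.$$
This proves the formula. Taking moduli and using uniqueness in (5) gives $\nu_A=\nu_D+\nu_c$.

Under (C), the functions $\mu_x^{-1/2}\mathbf 1_{\{x\}}e_j(x)$ are joint eigenvectors of $\alpha$ and $V_0$. They form an orthonormal basis of the closure of the range of $V_0$. Hence $d_D(z)=\prod_n(z_n-z)/(\bar z_n-z)$, and $\nu_D=\sum_n2\operatorname{Im}z_n\,\delta_{z_n}$. ∎

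*Proof of Theorem 1.* We always have $\nu_c\le\nu_A$. Under (C) we have $\nu_A=\nu$ and $(\lambda_n)=(z_n)$. Therefore (a) and (e) follow from Theorem 3(i), part (b) from 3(ii), and part (d) from 3(iii). If $\mu$ is continuous, then $V_0=0$, so $\nu_A=\nu_c$ and $\Lambda=\varnothing$. Hence (c) also follows from 3(ii). ∎

## 4. Proof of Theorem 3

### 4.1. Circles that avoid the eigenvalues

For $0<\delta\le\frac12$ let $\Delta_z=\{w:|w-z|\le\delta y\}$. Note that $|b_z|\le\delta$ on $\Delta_z$. Also
$$\Phi(z)\le\tfrac92\Phi(w),\qquad\tau(z)\le\tfrac92\tau(w)\qquad(w\in\Delta_z).\tag{11}$$
Indeed, $\operatorname{Im}w\ge y/2$. For $\Phi$, use $|w-\bar\zeta|\le\frac32|z-\bar\zeta|$ for $\zeta\in\overline{\mathbb C_+}$. For $\tau$, use
$$(A^*-z)^{-1}=\big[I+(z-w)(A^*-z)^{-1}\big](A^*-w)^{-1},$$
where the bracket has norm at most $\frac32$.

**Lemma 5.** *Suppose that every $\Delta_z$ contains at most $N$ points of $\Lambda$. Then every $\Delta_z$ contains a circle $\gamma_z$ centred at $z$ on which $\rho\ge\varepsilon$, where $\varepsilon=\varepsilon(N,\delta)>0$.*

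*Proof.* The numbers $|\lambda-z|$, $\lambda\in\Lambda$, cut $[0,\delta y]$ into at most $N+1$ intervals. Take as radius the midpoint of the longest. For $w\in\gamma_z$ and every $\lambda\in\Lambda$ we get $|w-\lambda|\ge\delta y/(2N+2)$. Therefore
$$|b_\lambda(w)|^{-1}\le1+\frac{2\operatorname{Im}w}{|w-\lambda|}\le1+\frac{6(N+1)}\delta .\qquad∎$$

If $\nu_A$ is Carleson, the lemma applies for every $\delta\le\frac12$. This is because $\Delta_z\subset Q(\operatorname{Re}z,y)$ and each point of $\Lambda\cap\Delta_z$ has mass at least $y$. In that case (9) gives
$$1/|d|\le C\quad\text{on all the circles }\gamma_z.\tag{12}$$

### 4.2. Proof of (i)

If $\nu_A$ is Carleson, then $\tau$ is bounded on the circles by (12) and (8). It is then bounded everywhere by (11).

Now assume (LRG) and $\tau\le K$. Near $\lambda\in\Lambda$, condition (LRG) reads $\|(A-z)^{-1}\|\le\kappa/|z-\lambda|$. So the pole is simple and $\|P_\lambda\|\le\kappa$. Since $\operatorname{dist}(z,\sigma(A))\ge y\rho(z)$, we also have
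$$m\le3\kappa/\rho.\tag{13}$$

Fix an integer $N>4K/3$ and put $\delta=1/(2N\kappa)$. Suppose that some $\Delta_z$ contains a set $J$ of $N$ points of $\Lambda$. Choose one eigenvector for each point. On their $N$-dimensional span,
$$\|Tf\|=\Big\|\sum_{\lambda\in J}b_z(\lambda)P_\lambda f\Big\|\le N\delta\kappa\|f\|=\tfrac12\|f\|.$$
Thus $\tau(z)=\operatorname{tr}(I-T^*T)\ge3N/4>K$, a contradiction.

So Lemma 5 applies. For any $z\in\mathbb C_+$ take $w\in\gamma_z$. By (11), (9), (8) and (13),
$$\tfrac29\Phi(z)\le\Phi(w)\le\log|d(w)|^{-2}\le m(w)^2\tau(w)\le(3\kappa/\varepsilon)^2K .$$
Hence $\nu_A$ is Carleson. ∎

### 4.3. Proof of (ii)

**Step 1: a Bessel inequality.** If $\Lambda$ is sparse, choose $\delta$ so small that $\Delta_\lambda\cap\Lambda=\{\lambda\}$ for all $\lambda\in\Lambda$. Otherwise take $\delta=\frac12$. Let $\Pi_\lambda$ be the finite sum of the $P_{\lambda'}$ with $\lambda'$ inside $\gamma_\lambda$. In the first case $P_\lambda=\Pi_\lambda$. In the second case $P_\lambda=P_\lambda\Pi_\lambda$ and the $P_\lambda$ are uniformly bounded. In both cases,
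$$\|P_\lambda f\|\le C\|\Pi_\lambda f\|.$$

The poles are simple, so $U_tP_{\lambda'}=e^{it\lambda'}P_{\lambda'}$. Hence $U_t\Pi_\lambda f\to0$ as $t\to+\infty$, and the residue theorem gives
$$c^*U_t\Pi_\lambda f=-\frac1{2\pi i}\oint_{\gamma_\lambda}e^{itw}F_f(w)\,dw .$$
Put $h=\operatorname{Im}\lambda$. The radius of $\gamma_\lambda$ is at most $h/2$, and $\operatorname{Im}w\ge h/2$ on it. Let $w_\lambda$ maximize $\|G_f\|$ on $\gamma_\lambda$. By (2), (7) and (12),
$$\|\Pi_\lambda f\|^2=\int_0^\infty\|c^*U_t\Pi_\lambda f\|^2dt\le\max_{\gamma_\lambda}\|F_f\|^2\int_0^\infty\frac{h^2}4e^{-th}\,dt\le C\operatorname{Im}\lambda\,\|G_f(w_\lambda)\|^2 .$$

If $w_\lambda\in Q(a,r)$, then $\operatorname{Im}\lambda\le4r$, and so $\lambda\in Q(a,3r)$. Therefore $\sum_\lambda\operatorname{Im}\lambda\,\delta_{w_\lambda}$ is a Carleson measure, with a constant independent of $f$. The embedding theorem and (3) give
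$$\sum_{\lambda\in\Lambda}\|P_\lambda f\|^2\le C\|f\|^2.\tag{14}$$

**Step 2: duality.** The operator $-A^*$ has determinant $\overline{d(-\bar z)}$, so its measure is the mirror image of $\nu_A$. Its resolvent has simple poles at the points $-\bar\lambda$, with Riesz projections $P_\lambda^*$. Step 1 therefore applies to $-A^*$, and (14) holds for the $P_\lambda^*$ too.

Since $(P_\lambda f,g)=(P_\lambda f,P_\lambda^*g)$, the Cauchy–Schwarz inequality gives, for finite $J\subset\Lambda$,
$$\Big\|\sum_{\lambda\in J}P_\lambda f\Big\|^2\le C\sum_{\lambda\in J}\|P_\lambda f\|^2.\tag{15}$$
By (14) and (15), the series $\sum_\lambda P_\lambda f$ converges unconditionally. Distinct Riesz projections annihilate each other, so
$$f=f_0+\sum_\lambda P_\lambda f,\qquad f_0\in\mathcal H_0:=\bigcap_\lambda\ker P_\lambda .\tag{16}$$
The closed subspace $\mathcal H_0$ is invariant under $U_t$ for all real $t$.

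**Step 3: the group is bounded on $\mathcal H_0$.** Let $B$ be the Blaschke product with zeros $(\lambda_n)$. By (5), $|d|\ge\eta|B|$ with $\eta=\exp(-\frac12\sup\Phi)>0$. So (7) and (3) give $\|BF_f\|_{H^2}\le\|f\|/\eta$.

If $f\in\mathcal H_0$, all the residues $-c^*P_\lambda f$ of $F_f$ vanish, so $F_f$ is analytic in $\mathbb C_+$. By the F. Riesz theorem, $\|F_f\|_{H^2}\le\|f\|/\eta$. For large $y$,
$$F_f(z)=i\int_0^\infty e^{itz}c^*U_{-t}f\,dt .$$
Paley–Wiener and uniqueness of the Laplace transform give $\int_0^\infty\|c^*U_{-t}f\|^2dt\le\eta^{-2}\|f\|^2$. By (2),
$$\|U_{-t}f\|^2\le(1+\eta^{-2})\|f\|^2\qquad(t\ge0,\ f\in\mathcal H_0).\tag{17}$$

**Step 4: the norm.** The limit in $\|f\|_*$ exists by monotonicity, and $\|\cdot\|_*$ satisfies the parallelogram law. Decompose $f$ as in (16). As $t\to+\infty$, the contractions $U_t$ send each term $P_\lambda f$, and hence the whole series, to $0$. Therefore
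$$\|f\|_*^2=\lim_{t\to+\infty}\|U_tf_0\|^2+\sum_\lambda\|P_\lambda f\|^2.\tag{18}$$
By (17) applied to $U_tf_0$, the first term is at least $(1+\eta^{-2})^{-1}\|f_0\|^2$. Together with (15), this gives $\|f\|\le C\|f\|_*$. The reverse inequality follows from (14) and $\|U_tf\|\le\|f\|$.

By (18), the decomposition (16) is orthogonal in the new norm. On $\mathcal H_0$ the group $U_t$ preserves this norm, so by Stone's theorem it equals $e^{itA'}$ with $A'$ self-adjoint. On $P_\lambda\mathcal H$ it equals $e^{it\lambda}I$. Comparing generators gives
$$A=A'\oplus\bigoplus_{\lambda\in\Lambda}\lambda I_{P_\lambda\mathcal H}.$$
This operator is normal, and self-adjoint if $\Lambda=\varnothing$. Finally, $\|f\|_*=\|Zf\|$ for some bounded invertible $Z$, so $ZAZ^{-1}$ is normal, respectively self-adjoint, in the original norm. ∎

### 4.4. Proof of (iii)

Suppose that $\nu_A$ is Carleson and $(\lambda_n)$ is sparse. Then the zeros of $d$ are simple, so by (6) the poles of the resolvent are simple. Thus (ii) applies.

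Conversely, let $A$ be similar to a normal operator. Since $L$ has rank one, (4) gives $\tau=\|L\|^2\le1$. So $\nu_A$ is Carleson by (i). By (13) and the equality in (6), $\rho\le3\kappa|d|$. For $j\ne n$ and $z\ne\lambda_n$ close to $\lambda_n$, it follows that
$$|b_{\lambda_n}(z)|=\rho(z)\le3\kappa|d(z)|\le3\kappa\,|b_{\lambda_n}(z)|\,|b_{\lambda_j}(z)| .$$
Cancel $|b_{\lambda_n}(z)|$ and let $z\to\lambda_n$. This gives $|b_{\lambda_j}(\lambda_n)|\ge1/(3\kappa)$. ∎

This completes the proofs of Theorems 3 and 1.

## 5. Two remarks

**A criterion without sparseness or commutativity.** For $A$ as in §2 satisfying (UTB), the following are equivalent:

1. $A$ is similar to a normal operator.
2. $A$ satisfies (LRG).
3. $\nu_A$ is Carleson, $A$ has no root vectors, and $\sup_\lambda\|P_\lambda\|<\infty$.

Indeed, 1 ⇒ 2 is trivial, 2 ⇒ 3 was shown in §4.2, and 3 ⇒ 1 is Theorem 3(ii). The equivalence of 1 and 2 is the Benamara–Nikolski–Kupin test for this class of operators.

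**(UTB) cannot be omitted from Theorem 1(a), even for Lebesgue measure.** Let $H=\mathbb C$ and $I_n=(2^{-n},2^{1-n}]$ for $n\ge1$. Put $k(x,s)=\sum_n\mathbf 1_{I_n}(x)\mathbf 1_{I_n}(s)$, and $\alpha(x)=x-2^{-n}$ on $I_n$. Then $A=\bigoplus_nA_n$, and Proposition 4 gives $|d_{A_n}|\ge e^{-\pi}$. By Step 3, $\|e^{itA_n}\|^2\le1+e^{2\pi}$ for all $n$ and $t$. Hence $A$ is self-adjoint in the equivalent norm $\lim_{t\to+\infty}\|U_tf\|$. However, $\nu_c$ has the unbounded density $\sum_n\mathbf 1_{(0,2^{-n}]}$.
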